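\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Lp}{\mathbf{L}_p}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\f}{\mathbf{f}}
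\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\mn}{\mathsf{n}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\title{A Short Proof of Ward's Congruences for\\ Convolutions of Hilbert Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ward's weak form of Kato's false Tate curve congruences. The existence, integrality and congruences of the $p$-adic $L$-functions involved all follow from one $\Z_p$-valued measure, which we obtain from an elementary recursion for the trace at $p$. The restriction $p>k-2$ on the weight is removed, and some points in the original statements are corrected.
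\end{abstract}

\section{Introduction}\label{intro}
Non-commutative Iwasawa theory \cite{CFKSV} predicts that the Artin twists of an ordinary modular form along a $p$-adic Lie extension are interpolated by a single $p$-adic $L$-function. Fix an odd prime $p$ and a $p$-power free integer $\Delta>1$. For the false Tate curve extension $\bigcup_n\Q(\mu_{p^n},\sqrt[p^n]{\Delta})$, Kato \cite{Kato} turned this prediction into congruences between abelian $p$-adic $L$-functions $a_j$ in the rings $\Lambda_j=\Z_p[[U^{(j)}]]$, where $U^{(j)}=\ker(\Z_p^\times\to(\Z/p^j\Z)^\times)$. If $N_{i,j}:\Lambda_i\to\Lambda_j$ is the norm and $\varphi$ is induced by the $p$-th power map of $\Z_p^\times$, his condition is that
\[
\Pi_n\;:=\;\prod_{1\le j\le n}N_{j,n}\left(\frac{a_j}{N_{0,j}(a_0)}\cdot\frac{\varphi\circ N_{0,j-1}(a_0)}{\varphi(a_{j-1})}\right)^{p^j}
\]
be congruent to $1$ modulo $p^{2n}$.

Bouganis and V.~Dokchitser \cite{BD} studied the relevant $L$-values as convolutions of Hilbert modular forms. Delbourgo and Ward \cite{DW} obtained the congruence modulo $p^{n+1}$ for semistable elliptic curves, and Bouganis \cite{Bouganis} treated the first layer for $p=3$ with N\'eron periods. Ward \cite{Ward} then extended the method of \cite{DW} to higher weight. For later numerical work and other towers, see \cite{CDLSS,DP}. Our purpose is to prove Ward's theorems more simply.

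Let $n\ge1$ and $K=K_n=\Q(\mu_{p^n})$. Let $F=F_n$ be the maximal real subfield, with integers $\OO$, degree $d$, discriminant $D$ and class number $h_F$, and let $\p$ be its unique prime above $p$. For $0\le j\le n$ let $\chi_{j,n}$ be the Kummer character of $\sqrt[p^j]{\Delta}$ over $K$. Put $\rho_{j,n}=\Ind_K^F\chi_{j,n}$ and $\rho_n=\rho_{n,n}$. We fix an isomorphism $\C\cong\C_p$.

Throughout, $\f$ is a primitive Hilbert cusp form over $F$ of parallel weight $k\ge2$, conductor $\cc$ and character $\eta$, whose Fourier coefficients $C(\aaa,\f)$ are rational, and $r$ is an integer with $1\le r\le k-1$. The two hypotheses below are implied by those of the same names in \cite{Ward}.

\medskip\noindent
\textit{Hypothesis (Ord):} the ideals $\p$, $\cc$, $\Delta\OO$ are pairwise coprime, and $C(\p,\f)$ is a $p$-adic unit.

\medskip\noindent
\textit{Hypothesis (Cong):} no form in $\mathcal M_k(\cc,\eta)$ orthogonal to $\f$ has Fourier expansion congruent to that of $\f$ modulo the maximal ideal of $\OO_{\C_p}$.

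\medskip
Let $\alpha\in\Z_p^\times$ and $\alpha'\in p\Z_p$ be the roots of the Hecke polynomial of $\f$ at $\p$, and let $S$ be the set of primes dividing $p\Delta$. Put
\[
\EE(\rho,s)=\frac{\epsilon_F(\rho,1-s)_\p}{\alpha^{f(\rho,\p)}}\cdot\frac{P_\p(\rho^\vee,\alpha^{-1}p^{s-1})}{P_\p(\rho,\alpha p^{-s})},
\qquad
\Omega=\frac{(i^dD)^{k-1}\,\langle\f,\f\rangle_\cc}{h_F},
\]
where $f(\rho,\p)$ and $P_\p(\rho,T)$ are the conductor exponent and local polynomial of $\rho$ at $\p$. The epsilon factor, the Petersson product and the completed convolution $\Psi_S$ are normalised in \S\ref{convolutions}.

\begin{theorem}\label{thm1}
Assume (Ord) and (Cong). For $0\le j\le n$ there is a unique $\Lp(\f,\rho_{j,n},r)\in\Z_p[\mu_{p^j}][[U^{(n)}]]$ such that
\[
\psi\big(\Lp(\f,\rho_{j,n},r)\big)\;=\;\EE(\rho_{j,n}\otimes\psi,r)\;\frac{\Psi_S(\f,\g^\iota_{\rho_{j,n}\otimes\psi},r)}{\Omega}
\]
for all finite-order characters $\psi$ of $U^{(n)}$. If $\f$ is invariant under $\Gal(F/\Q)$, for instance if it is a base change from $\Q$, then these elements lie in $\Z_p[[U^{(n)}]]$ and are congruent to one another modulo $p$. All of this remains true with $i^{d(k-1)}D^{k-2}\langle\f,\f\rangle_\cc$ in place of $\Omega$.
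\end{theorem}

Now let $f$ be an elliptic newform of level prime to $p$ whose base changes $\f_j$ to $F_j$, for $1\le j\le n$, satisfy the hypotheses of Theorem \ref{thm1}. With either choice of period, put
\[
a_j=\Lp(\f_j,\rho_j,r),\qquad a_j'=\Lp(\f_j,\rho_{0,j},r).
\]
Let $a_0$ be the cyclotomic $p$-adic $L$-function of $f$ at $r$, without its Euler factors at $\Delta$, and scale its period so that $N_{0,n}(a_0)=a_n'$ (see \S\ref{congruences}).

\begin{theorem}\label{thm2}
We have $\Pi_n\equiv1\bmod p^{n+1}$ in the following sense. Cancelling common factors turns $\Pi_n$ into the quotient of
\[
X=\prod_{j=1}^nN_{j,n}\big(a_j\,\varphi(a'_{j-1})\big)^{p^j}\quad\text{by}\quad Y=\prod_{j=1}^nN_{j,n}\big(a'_j\,\varphi(a_{j-1})\big)^{p^j},
\]
where the terms in $\varphi$ are omitted for $j=1$, and $X\equiv Y\bmod p^{n+1}\Lambda_n$. If $p$ divides none of $a_1,\dots,a_n$, then $\Pi_n\in1+p^{n+1}(\Lambda_n)_{(p)}$.
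\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{Ward}, without the assumptions $p>k-2$ and $C(\cc,\f)\ne0$. We have had to adjust the printed statements in three places, and we do not claim the unadjusted forms.
\begin{itemize}
\item The period in \cite{Ward} lacks the factor $i^{d(k-1)}$. This is a sign unless $p\equiv3\bmod4$ and $k$ is even, and it cannot be omitted in general. In Ward's examples with $p=3$, the number $\sqrt3\,\Psi_S/\langle f,f\rangle$ is rational, whereas the epsilon factor at $3$ is a rational multiple of $\sqrt{-3}$.
\item Coefficients in $\Z_p$ are asserted in \cite{Ward} without Galois invariance of $\f$. That assertion is false, as we show in \S\ref{example}. In Theorem \ref{thm2} the invariance is automatic.
\item No period is given for $a_0$ in \cite{Ward}, and we use the scaling implicit in its \S6. Nor is a meaning given to the congruence when $p$ divides the denominator. In that case we obtain only $X\equiv Y$. Ward's argument starts from the same congruences modulo $p$ and gives no more.
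\end{itemize}

We keep the Rankin--Selberg method of Hida \cite{Hida} and Panchishkin \cite{Pan}. Ward proves boundedness by Kummer congruences, integrality by a second integral representation, and rationality by Shimura's theorem on special values. He then removes the epsilon factors at $\Delta$ by a further congruence from \cite{DW}. Here one step replaces all four. The recursion \eqref{recursion} brings a form with coefficients in $\Z_p$ down to level prime to $p$ without denominators, so (Cong) applies directly to the forms which define the measure. We never stabilise $\f$ at $\Delta$, and no root number or epsilon factor away from $\p$ occurs. Beyond basic Hecke theory we quote four general facts, each stated where it is used: the local functional equation, the continuation of Eisenstein series, holomorphic projection, and the $q$-expansion principle.

\section{Convolutions of Hilbert Modular Forms}\label{convolutions}
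Let $\A$ be the adeles of $F$, and let $\e=\e_\Q\circ\Tr$ be the standard character of $\A/F$, equal to $e^{2\pi ix}$ at real places. Epsilon factors refer to $\e$ and its self-dual measures. The measure $d^\times y$ is $dy/|y|$ at real places and gives $\OO_v^\times$ volume $1$ at finite ones. The different $\dd$ is a power of $\p$, and $N\p=p$. Let $\varpi,\delta\in F_\p$ generate $\p$ and $\dd$. Matrices act on automorphic forms by right translation, and we write
\[
\mn(x)=\mat1x01,\qquad\ma(y)=\mat y001,\qquad w=\mat0{-1}10.
\]

As in \cite{Shimura}, level $\nn$ refers to the group $\KK(\nn)$ of finite-adelic matrices in $\mat{\OO}{\dd^{-1}}{\dd\nn}{\OO}$ with unit determinant. For $y_\infty\gg0$, a holomorphic form $\h$ of weight $l$ has the expansion
\[
\h(\mn(x)\ma(y))=|y|^{l/2}\Big(C_0(y,\h)+\sum_{\xi\gg0}C(\xi y,\h)\,e^{-2\pi\Tr(\xi y_\infty)}\,\e(\xi x)\Big),
\]
whose coefficients depend only on the finite part of $y$. The operators
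\[
U=p^{k/2-1}\sum_{x\in\dd_\p^{-1}/\p\dd_\p^{-1}}\mn(x)\ma(\varpi),\qquad V=p^{-k/2}\,\ma(\varpi^{-1})
\]
act in weight $k$ by $C(y,U\h)=C(y\varpi,\h)$ and $C(y,V\h)=C(y/\varpi,\h)$, for integral $y$. The operator $U$ removes a factor $\p$ from any level divisible by $\p^2$.

Let $(\h,\f)$ be the integral of $\h\bar\f$ over $\A^\times\GL_2(F)\backslash\GL_2(\A)$. The measure at $\mn(x)\ma(y)\kappa$ is $|y|^{-1}dx\,d^\times y\,d\kappa$, where $\kappa$ runs over $\mathrm{SO}(2)^d\KK(\OO)$ with total mass $1$. The Petersson product $\langle\f,\f\rangle_\cc$ is the integral of $|\f|^2\prod_vy_v^{-2}dx_vdy_v$ over all components of the Hilbert modular variety of level $\cc$. The centre acts on this variety through the class group, generically freely, and $\dd_\p^{-1}$ has volume $D^{1/2}$. Hence
\begin{equation}\label{petersson}
(\f,\f)=\frac{D^{1/2}\,\langle\f,\f\rangle_\cc}{h_F\,[\KK(\OO):\KK(\cc)]}.
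\end{equation}
Rationality of $\f$ gives $\eta^2=1$. The relation $C(\p,\f)=\eta(\p)\overline{C(\p,\f)}$ and (Ord) then give $\eta_\p=1$.

\medskip
Put $\Gcal=\Gal\big(K(\mu_{p^\infty},\sqrt[p^n]{\Delta})/K\big)$, and fix a finite quotient $G$ of this abelian pro-$p$ group. Let $\chi=\chi_{n,n}^a\psi$ run over the characters of $G$, viewed as Hecke characters, and put $\rho=\Ind_K^F\chi$. By Kummer theory, if $\tau\in\Gal(K/\Q)$ raises $\mu_{p^n}$ to the power $b$, then
\begin{equation}\label{kummer}
(\chi_{n,n}^a\psi)\circ\tau=\chi_{n,n}^{ab}\psi.
\end{equation}
Taking $b=-1$ has two consequences. First, $\chi_{n,n}$ is trivial on $\A^\times$, since it has odd order. Secondly, if $\chi$ is unramified above $p$ then so is $\psi^2$, so that $\psi=1$ and $\rho$ is self-dual. Thus $P_\p(\rho,T)=P_\p(\rho^\vee,T)$ in all cases. Let $\mu$ be the unramified character of $F_\p^\times$ with $\mu(\varpi)=\alpha$, and write $\gamma(\rho,s)=\epsilon(\rho,s)L(\rho^\vee,1-s)/L(\rho,s)$ for the local gamma factor at $\p$. The formula for unramified twists of epsilon factors now gives
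\begin{equation}\label{gamma}
\EE(\rho,s)=\mu(\delta)^2\,\gamma(\rho\otimes\mu^{-1},1-s).
\end{equation}

Let $\g_\rho^\iota$ be the theta series of weight one with $L$-function $L(\chi^{-1},s)$. Its central character is $\omega=\theta\chi^{-1}|_{\A^\times}$, where $\theta$ is the quadratic character of $K/F$. So $\omega$ is ramified at $\p$ and at no other finite place. The convolution is
\[
\Psi_S(\f,\g^\iota_\rho,s)=\Big(\frac{\Gamma(s)}{(2\pi)^s}\Big)^{2d}L_{p\Delta\cc}(2s-k+1,\eta\omega)\sum_{(\aaa,p\Delta)=1}\frac{C(\aaa,\f)\,C(\aaa,\g^\iota_\rho)}{N\aaa^{s}}.
\]

A Kirillov model contains every locally constant function of compact support. So the representation generated by $\g_\rho^\iota$ contains a form $\g_\chi$ whose local Whittaker functions $W_v$ are those of $\g_\rho^\iota$ outside $S$, and satisfy $W_v(\ma(y))=\omega_v(y)\one_{\OO_v^\times}(y)$ for $v\in S$. Explicitly,
\begin{equation}\label{theta}
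C(y,\g_\chi)=\omega_\p(y_\p)\sum_{N_{K/F}\mathfrak A=y\OO}\chi^{-1}(\mathfrak A)
\end{equation}
if $y$ is a unit at every $v\in S$, and $C(y,\g_\chi)=0$ otherwise. Also $C_0(y,\g_\chi)=0$, because averaging over $\mn(\p^{-1}\dd_\p^{-1})$ kills $\g_\chi$ and preserves $C_0$. Put $\nn=\cc\Delta^e$, with $e\ge1$ so large that every $\g_\chi$ is fixed by $\KK(\nn)_v$ for $v\mid\Delta$.

Next we choose an Eisenstein series. Put $u=s-(k-1)/2$ and
\[
\Phi_v(c,x)=\begin{cases}
\omega_\p(c)^{-1}\,\one_{\OO_\p^\times}(c)\,\one_{\dd_\p^{-1}}(x)&\text{if }v=\p,\\
\one_{\nn_v}(c)\,\eta_v(x)\,\one_{\OO_v^\times}(x)&\text{if }v\mid\nn,\\
\one_{\OO_v}(c)\,\one_{\OO_v}(x)&\text{at other finite }v.
\end{cases}
\]
For $g\in\GL_2(F_v)$ with bottom row $(c,x)$, define
\[
\phi_v(g)=|\det g|^u\times\begin{cases}\int\Phi_v(tc,tx)\,\eta\omega(t)\,|t|^{2u}\,d^\times t&\text{if $v$ is finite,}\\
(x-ic)^{k-1}(x^2+c^2)^{-s}&\text{if $v$ is real.}\end{cases}
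\]
With $\phi=\prod_v\phi_v$ and $B$ the upper triangular group, let
\[
E_\chi(g,s)=D^{-1/2}\Big(\frac{\Gamma(s)}{(-2i)^{k-1}\pi^s}\Big)^d\sum_{\beta\in B(F)\backslash\GL_2(F)}\phi(\beta g).
\]
Up to a constant, this is the Eisenstein series of the Schwartz function with finite components $\Phi_v$ and real components $(x-ic)^{k-1}e^{-\pi(x^2+c^2)}$. Since $\eta\omega$ is non-trivial of finite order, it continues to an entire family of automorphic forms \cite[\S19]{Jacquet}.

The product $\g_\chi E_\chi$ has weight $k$ and character $\eta$. Both factors are fixed by $\mn(\dd_\p^{-1})$, and $\ma(\OO_\p^\times)$ acts on them by $\omega_\p$ and $\omega_\p^{-1}$ respectively. So its level is $\nn$ times a power of $\p$. We apply to it the linear form
\[
\lambda(\h)=\frac{[\KK(\cc):\KK(\nn\p)]}{p}\cdot\frac{(\h,\f)}{(\f,\f)}.
\]

\begin{prop}\label{rankin}
For all large $m$, and with a sign independent of $\chi$,
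\[
\lambda\big(U^{m-1}(U-\alpha')(\g_\chi E_\chi)\big)=\pm\,2^{d(1-k)}\alpha^m\;\EE(\rho,s)\,\frac{\Psi_S(\f,\g_\rho^\iota,s)}{\Omega}.
\]
\end{prop}
{\it Proof.}
We may take $\operatorname{Re}s$ large. We have $(U^m\h,\f)=(\h,\f')$ with $\f'=p^{mk/2}\ma(\varpi^{-m})\f$. Let $W'_v$ be the local Whittaker functions of $\f'$. Unfolding the sum over $\beta$ against $\g_\chi\overline{\f'}$ gives $\prod_vZ_v$, where
\[
Z_v=\iint\big(\overline{W'_v}\,W_v\,\phi_v\big)(\ma(y)\kappa)\,|y|^{-1}\,d^\times y\,d\kappa.
\]
At a real place $Z_v=\Gamma(s)(4\pi)^{-s}$. At a prime $\qq\ne\p$ we get
\[
Z_\qq=c_\qq\sum_{j\ge0}C(\qq^j,\f)\,C(\qq^j,\g_\chi)\,N\qq^{-js}.
\]
Here $c_\qq=\phi_\qq(1)=L(2u,\eta_\qq\omega_\qq)$ if $\qq\nmid\nn$. If $\qq\mid\nn$ then $c_\qq=[\KK(\OO)_\qq:\KK(\nn)_\qq]^{-1}$, because $\phi_\qq(\kappa)$ equals $\eta_\qq(\kappa_{22})$ on $\KK(\nn)_\qq$ and vanishes on the rest of $\KK(\OO)_\qq$. Therefore
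\begin{equation}\label{away}
\prod_{v\ne\p}Z_v=\Big(\frac{\pi^s}{\Gamma(s)}\Big)^d\,\frac{\Psi_S(\f,\g^\iota_\rho,s)}{[\KK(\OO):\KK(\nn)]}.
\end{equation}

The function $\phi_\p$ is supported on $Bw\,\mn(\dd_\p^{-1})$, and $\phi_\p(\ma(y)w)=|y|^u$. The support meets $\KK(\OO)_\p$ in a set of mass $p/(p+1)$. On that set the integral over $y$ is constant, so we may take $\kappa=\delta\,\ma(\delta^{-2})w$. For this $\kappa$ we have $W'_\p(\ma(y)\kappa)=|y|^{k/2}C(y\varpi^m,\f)$. Replacing $y$ by $y\delta^2$ gives
\[
Z_\p(m)=\frac{p\,D^{2-k}}{p+1}\int_{F_\p^\times}C(y\delta^2\varpi^m,\f)\,W_\p(\ma(y)w)\,|y|^{s-1/2}\,d^\times y.
\]
Now $C(\p^j,\f)-\alpha'C(\p^{j-1},\f)=\alpha^j$ for $j\ge0$, and $W_\p(\ma(y)w)=0$ for large $|y|$. So for large $m$,
\begin{equation}\label{atp}
Z_\p(m)-\alpha'Z_\p(m-1)=\frac{p\,D^{2-k}}{p+1}\,\alpha^m\mu(\delta)^2\int W_\p(\ma(y)w)\,\mu(y)\,|y|^{s-1/2}\,d^\times y.
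\end{equation}
The local functional equation \cite[Theorems 2.18 and 4.7]{JL} states that the last integral equals
\[
\omega_\p(-1)\,\gamma(\rho\otimes\mu^{-1},1-s)\int W_\p(\ma(y))\,(\omega_\p\mu)^{-1}(y)\,|y|^{1/2-s}\,d^\times y.
\]
The new integral is $1$ by the choice of $W_\p$, and $\omega_\p(-1)=\theta_\p(-1)$. Multiply \eqref{away} by \eqref{atp} and by the normalising factor of $E_\chi$, and use \eqref{petersson} and \eqref{gamma}.\done

Obtaining the factor at $p$ from a local functional equation is a standard device in adelic constructions; compare \cite{Disegni}.

\section{Fourier Expansions}\label{fourier}
From now on $s=r$. We use holomorphic projection in the following form (\cite[\S4]{Shimura}, \cite[Chapter 4, \S4.6]{Pan}). Let $\h$ be an automorphic form of weight $k$ with an expansion as in \S\ref{convolutions} and no constant term, except that the $\xi$-th coefficient is a polynomial in the quantities $(4\pi\xi_vy_v)^{-1}$, $v\mid\infty$, of degree less than $k/2$ in each. Replacing every $(4\pi\xi_vy_v)^{-j}$ by $(k-2-j)!/(k-2)!$ gives a holomorphic form $\Hol\h$. It has the same weight, level and character as $\h$, and the same Petersson products with cusp forms.

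Let $\RR\cong\Z_p[G]$ be the ring of functions of $\chi$ of the form $\sum_{\sigma\in G}c_\sigma\chi(\sigma)$, with $c_\sigma\in\Z_p$.

\begin{prop}\label{kernel}
For all large $m$, the form $\h_\chi=\Hol\,U^m(\g_\chi E_\chi)$ is defined and lies in $\mathcal M_k(\nn\p,\eta)$. Each of its Fourier coefficients, as a function of $\chi$, lies in $\RR$.
\end{prop}
{\it Proof.}
The non-constant terms of $E_\chi$ are given by the local integrals $\int\phi_v(w\mn(x)\ma(y))\,\e_v(-x)\,dx$. At a real place the integral is
\[
|y|^u\int(x-iy)^{k-1}(x^2+y^2)^{-s}e^{-2\pi ix}\,dx.
\]
Bending both ends of the path into the lower half-plane continues it to all $s$. At $s=r$ the only pole of the integrand is $x=-iy$. So the integral vanishes for $y<0$, and for $y>0$ the residue theorem gives
\[
\frac{(-2i)^{k-1}\pi^r}{\Gamma(r)}\;y^{(k-1)/2}e^{-2\pi y}\,Q\Big(\frac1{4\pi y}\Big),
\qquad Q(T)=\sum_j\binom{k-1-r}{j}\binom{r-1}{j}j!\,(-T)^j.
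\]
Note that $Q(0)=1$ and $\deg Q\le(k-2)/2$.

At finite places put $\widehat\Phi_v(c,b)=\int\Phi_v(c,x)\e_v(-bx)\,dx$, and substitute $t=1/b$ in the definition of $\phi_v$. It follows that, apart from its constant term, $E_\chi$ has an expansion of weight $k-1$ with coefficients $A_\chi(\xi y)\prod_{v\mid\infty}Q(1/4\pi\xi_vy_v)$. Here, for a finite idele $y$,
\[
A_\chi(y)=\sum_bD^{-1/2}\,\widehat\Phi(y/b,b)\;\eta\omega(b)^{-1}\,|y/b|^{r+1-k}\,|b|^{1-r},
\]
a finite sum over finite ideles $b$ modulo units.

Every term of this sum lies in $\RR$. Indeed, $D^{-1/2}\widehat\Phi_\p(c,b)=\omega_\p(c)^{-1}\one_{\OO_\p^\times}(c)\one_{\OO_\p}(b)$, so the absolute values contribute $p$-integral rational numbers. The product $\prod_{v\mid\nn}\widehat\Phi_v$ is independent of $\chi$, and its values are $\Z_{(p)}$-combinations of roots of unity of order prime to $p$. They lie in $\Z_p$, because Frobenius multiplies them by $\prod_{v\mid\nn}\eta_v(p)=\eta_\p(p)=1$.

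The coefficients of $\g_\chi$ are supported on units at $\p$, so $U$ kills the contribution of the constant term of $E_\chi$. Hence $\h_\chi$ is defined and has no constant term. Let $Q^*$ be obtained from $Q$ by multiplying the $j$-th coefficient by $(k-2-j)!/(k-2)!$. For integral $y$,
\[
C(y,\h_\chi)=\sum_{\substack{\xi_1+\xi_2=1\\ \xi_1,\xi_2\gg0}}C(\xi_1y\varpi^m,\g_\chi)\;A_\chi(\xi_2y\varpi^m)\;N_{F/\Q}\big(Q^*(1/\xi_2)\big).
\]
The sum is finite, and its first two factors lie in $\RR$ by \eqref{theta} and the last paragraph. In a non-zero term $\xi_1y\varpi^m$ is a unit at $\p$. Hence so is $\xi_2y\varpi^m$, and $1/\xi_2\in\p^m\OO_\p$. Since $Q^*(0)=1$, the element $Q^*(1/\xi_2)$ is integral at $\p$ once $m$ is large in terms of $k$ and $F$. Its norm is then $p$-integral, as $\p$ is the only prime above $p$.\done

The last step removes the condition $p>k-2$. It is a version of Hida's observation \cite{Hida} that powers of $U$ suppress the correction terms in holomorphic projection.

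\section{Integral $p$-adic Measures}\label{measures}
Call a holomorphic form \emph{integral} if all its Fourier coefficients, including the constant terms, lie in $\Z_p$. We use the following standard consequences of the $q$-expansion principle (\cite[\S\S1--2]{Shimura}, \cite[\S6]{Rapoport}, \cite[\S5]{DR}), for $\eta^2=1$. Each space $\mathcal M_k(\aaa,\eta)$ has a basis with coefficients in $\Z_{(p)}$. For $\cc\mid\aaa'\mid\aaa$, the trace
\[
\Tr^\aaa_{\aaa'}=\sum_{\kappa\in\KK(\aaa')/\KK(\aaa)}\kappa
\]
preserves rationality of coefficients, and it preserves integrality if $\p\nmid\aaa$. We only need $\aaa/\aaa'$ prime to $\cc$, and we take the representatives $\kappa$ trivial at the primes of $\cc$.

The trace at $\p$ is controlled by the next lemma. It starts from the trace identity of Atkin and Lehner \cite[Lemma 7]{AL}, which Serre also used for $p$-adic purposes \cite[\S3]{Serre}.

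\begin{lemma}\label{trace}
If $\h\in\mathcal M_k(\nn\p,\eta)$ is integral, then $\bt_m=p^{-1}\Tr^{\nn\p}_\nn(U^m\h)$ is integral for all large $m$.
\end{lemma}
{\it Proof.}
The matrix $J=\mat0{\delta^{-1}}{\varpi\delta}0\in\GL_2(F_\p)$ acts as an involution of $\mathcal M_k(\nn\p,\eta)$, and $J=p^{k/2}V$ on forms of level $\nn$. The cosets of $\KK(\nn\p)$ in $\KK(\nn)$ are represented by $1$ and the $p$ matrices $\varpi^{-1}\mn(x)\ma(\varpi)J$. Thus $\Tr=1+p^{1-k/2}UJ$, and the form
\[
\bt:=U\h+p^{k/2-1}J\h=p^{k/2-1}\Tr(J\h)
\]
has level $\nn$. Taking its trace gives $(p+1)\bt=\Tr(U\h)+\bt$, so $\bt=\bt_1$. Applying this to $U^{m-1}\h$, we get $\bt_m=U^m\h+p^{k/2-1}JU^{m-1}\h$. Since $p^{k-1}V\bt_m=p^{k/2-1}J\bt_m$, it follows that
\begin{equation}\label{recursion}
\bt_{m+1}\;=\;p^{k-1}V\bt_m\;+\;U^{m+1}\h-p^{k-2}U^{m-1}\h.
\end{equation}
The last two terms are integral. The coefficients of $\bt_1$ lie in $\Q_p$ and have bounded denominators, and each application of \eqref{recursion} removes a factor $p$ from those denominators.\done

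\begin{prop}\label{measure}
Assume (Ord) and (Cong). There is an element $\Lcal\in\Z_p[[\Gcal]]$ such that
\[
\chi(\Lcal)=\EE(\rho,r)\,\Psi_S(\f,\g^\iota_\rho,r)/\Omega
\]
for every finite-order character $\chi$ of $\Gcal$, where $\rho=\Ind_K^F\chi$.
\end{prop}
{\it Proof.}
We claim that if $\h\in\mathcal M_k(\nn\p,\eta)$ is integral, then $\lambda(U^m\h)\in\Z_p$ for large $m$. By Lemma \ref{trace} the form $\Tr^\nn_\cc\bt_m$ is integral. By the definition of $\lambda$ it equals $c\,\f+\h'$, with $c=\lambda(U^m\h)$ and $\h'$ orthogonal to $\f$. By multiplicity one, projection onto $\f$ is a rational polynomial in Hecke operators, so $c\in\Q_p$. As in \cite[\S5]{Ward}, if $c\notin\Z_p$ then $\f\equiv-c^{-1}\h'\bmod p$, contrary to (Cong). This proves the claim.

Fix $m_0$ for which Proposition \ref{kernel} holds. Fourier inversion on $G$ gives $\h_\chi=\sum_{\sigma\in G}\chi(\sigma)\h_\sigma$, with integral forms $\h_\sigma\in\mathcal M_k(\nn\p,\eta)$. So for large $m$,
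\[
\Lcal_G=\pm\,2^{d(k-1)}\alpha^{-m}\sum_{\sigma\in G}\lambda\big(U^{m-m_0-1}(U-\alpha')\h_\sigma\big)\,\sigma\;\in\;\Z_p[G].
\]
Since $\Hol$ commutes with $U$ and does not change $\lambda$, Proposition \ref{rankin} shows that $\Lcal_G$ has the required value at every character of $G$. These values do not depend on $G$, so the $\Lcal_G$ are compatible, and we take their inverse limit.\done

\section{False Tate Curve Congruences}\label{congruences}
As in \cite{Bouganis,DW,Ward}, the congruences come from the fact that a Kummer character is trivial modulo the prime above $p$.

\medskip\noindent
{\it Proof of Theorem \ref{thm1}.}
Define $\Lp(\f,\rho_{j,n},r)$ as the image of $\Lcal$ under $\sigma\mapsto\chi_{j,n}(\sigma)\,\bar\sigma$, where $\bar\sigma$ is the image of $\sigma$ in $\Gal(K(\mu_{p^\infty})/K)=U^{(n)}$. It has the stated values, and they determine it. Its reduction modulo the maximal ideal of $\Z_p[\mu_{p^n}]$ is independent of $j$.

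Suppose that $\f$ is Galois invariant. Every $\tau\in\Gal(K/\Q)$ preserves $\f$, $S$ and $\e$, so the formula of Proposition \ref{measure} takes the same value at $\chi$ and $\chi\circ\tau$. By \eqref{kummer}, our element is unchanged when $\chi_{j,n}$ is replaced by $\chi_{j,n}^b$ with $p\nmid b$. That is, its coefficients are fixed by $\Gal(\Q_p(\mu_{p^n})/\Q_p)$. So they lie in $\Z_p$, and the congruence holds modulo $p$.

Passing to the second period multiplies everything by $D/h_F$. As $D$ is a power of $p$, this number lies in $\Z_p$ provided that $h_F\le D$. That is clear for $d=1$. For $d\ge2$, Minkowski's bound puts an ideal of norm at most $M=2^{1-d}\sqrt D$ in every class, so $h_F\le M^2\zeta_F(2)\le2^{2-d}D\le D$.\done

\noindent
{\it Proof of Theorem \ref{thm2}.}
We first identify $\Pi_n$ with $X/Y$. The element $a_0\in\C_p\otimes\Lambda_0$ is characterised by
\[
\tilde\psi(a_0)=\gamma(\tilde\psi\mu^{-1},1-r)\,L_S(f,\tilde\psi^{-1},r)/\Omega^\pm
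\]
for finite-order characters $\tilde\psi$ of $\Z_p^\times$ of sign $\pm$; see \cite{MTT}. Here the gamma factor is taken over $\Q_p$, and $\Omega^\pm$ are non-zero constants. The value $\psi(N_{0,j}(a_0))$ is the product of these numbers over the extensions $\tilde\psi$ of $\psi$, whose direct sum is $\Ind_{F_j}^\Q(\rho_{0,j}\otimes\psi)$. Now $L$-functions are inductive, and gamma factors are inductive up to a constant independent of $\psi$. So \eqref{gamma} gives $N_{0,j}(a_0)=c_ja'_j$ with constants $c_j\ne0$, and we scale $a_0$ to make $c_n=1$. Putting $c_0=1$, these constants contribute $\prod_j(c_{j-1}/c_j)^{p^n}=1$ to $\Pi_n$. What remains is $X/Y$.

Next let $j,l\ge1$ and $x\equiv y\bmod p^l\Lambda_j$. Then
\begin{equation}\label{gain}
x^p\equiv y^p\quad\text{and}\quad N_{j,j+1}(x)\equiv N_{j,j+1}(y)\pmod{p^{l+1}}.
\end{equation}
The first congruence is the binomial theorem. For the second, expanding a determinant gives $N(y+p^lz)\equiv N(y)+p^l\Tr(y^\#z)\bmod p^{2l}$, where the adjugate $y^\#$ lies in $\Lambda_j$ by Cayley--Hamilton. Every trace is divisible by $p$, since coset representatives for $U^{(j)}/U^{(j+1)}$, starting with $1$, form a basis with traces $p,0,\dots,0$.

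By Theorem \ref{thm1}, $a_j\varphi(a'_{j-1})\equiv a'_j\varphi(a_{j-1})\bmod p\Lambda_j$. By \eqref{gain}, applying $N_{j,n}$ gains $n-j$ factors of $p$, and raising to the power $p^j$ gains $j$ more. So $X$ and $Y$ agree modulo $p^{n+1}$ factor by factor.

Finally, each $\Lambda_j/p$ is a domain on which $\varphi$ is the $p$-th power map. Hence products, norms and $\varphi$ preserve indivisibility by $p$. If $p$ divides none of $a_1,\dots,a_n$, then $Y$ is a unit of $(\Lambda_n)_{(p)}$, and we may divide by it.\done

\section{A Numerical Example over $\Q(\sqrt5)$}\label{example}
This section is not needed for the proofs above. It shows that coefficients in $\Z_p$ cannot be obtained for every $\f$, even under all the hypotheses of \cite{Ward}.

Take $p=5$, $n=1$, $k=4$ and $r=3$. Put $\vartheta=(1+\sqrt5)/2$, and let $\qq=(3+\vartheta)$ and $\qq'=(4-\vartheta)$ be the primes above $11$. The icosian order has class number one, and its projective unit group $A_5$ acts transitively on $\mathbb P^1(\mathbb F_{11})$ with stabiliser of order $5$. That stabiliser fixes exactly one line in the tensor product of the two three-dimensional representations of $A_5$. By the Jacquet--Langlands correspondence, $\mathcal S_4(\qq,1)$ is spanned by one newform $\f$. The Brandt matrices of the Eichler order give, for $\xi\gg0$,
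\[
C(\xi\OO,\f)=\frac1{50}\sum N_{F/\Q}\big(x\bar x-(3+\vartheta)y\bar y\big).
\]
The sum is over $x,y\in\OO_K$ with $x\equiv2y$ modulo the prime above $5$ and $x\bar x+(3+\vartheta)y\bar y=(2+\vartheta)\xi$. Listing the solutions gives
\[
C(2\OO,\f)=4,\qquad C(\p,\f)=4,\qquad C(\qq,\f)=-11,\qquad C(\qq',\f)=-10.
\]
The forms orthogonal to $\f$ are Eisenstein series, on which $T(2)$ acts by $65\not\equiv4\bmod5$. So the hypotheses of \cite[Theorem 1.1]{Ward} hold for every $\Delta$ prime to $55$.

Let $\Delta$ be a prime congruent to $2$ modulo $11$, and to $1$ modulo every other prime below a bound $M$. Put $\chi=\chi_{1,1}$. The Euler products for $\Psi_S$ at $\chi$ and $\chi^2$ converge absolutely at $s=3$, uniformly in $\Delta$. Their factors at rational primes below $M$ agree, except at $11$. There the inverse factors are the two values of
\[
11^{-10}\,|121+z|^2\,|1331+10z^2+z^4|^2\qquad(z=e^{2\pi i/5},\ e^{4\pi i/5}),
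\]
which are $0.9934\ldots$ and $0.9901\ldots$. The factor $\EE$ is non-zero, and by \eqref{kummer} it is the same for both characters. So $\chi(\Lcal)\ne\chi^2(\Lcal)$ when $M$ is large. These two numbers are conjugate over $\Q_5$ by Proposition \ref{measure}, so neither lies in $\Q_5$. Ward's period is a rational multiple of $\Omega$ here, and therefore $\Lp(\f,\rho_1,3)\notin\Z_5[[U^{(1)}]]$ in either normalisation.

\begin{thebibliography}{99}\small
\bibitem{AL} A.~O.~L. Atkin and J.~Lehner, \emph{Hecke operators on $\Gamma_0(m)$}, Math. Ann. 185 (1970), 134--160.
\bibitem{Bouganis} T.~Bouganis, \emph{Special values of $L$-functions and false Tate curve extensions II}, arXiv:0801.3939.
\bibitem{BD} T.~Bouganis and V.~Dokchitser, \emph{Algebraicity of $L$-values for elliptic curves in a false Tate curve tower}, Math. Proc. Cambridge Philos. Soc. 142 (2007), 193--204.
\bibitem{CDLSS} J.~Coates, T.~Dokchitser, Z.~Liang, W.~Stein and R.~Sujatha, \emph{Non-commutative Iwasawa theory for modular forms}, arXiv:1203.1908.
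\bibitem{CFKSV} J.~Coates, T.~Fukaya, K.~Kato, R.~Sujatha and O.~Venjakob, \emph{The $\GL_2$ main conjecture for elliptic curves without complex multiplication}, Publ. Math. IH\'ES 101 (2005), 163--208.
\bibitem{DP} D.~Delbourgo and L.~Peters, \emph{Higher order congruences amongst Hasse--Weil $L$-values}, J. Aust. Math. Soc. 98 (2015), 1--38.
\bibitem{DW} D.~Delbourgo and T.~Ward, \emph{Non-abelian congruences between $L$-values of elliptic curves}, Ann. Inst. Fourier 58 (2008), 1023--1055.
\bibitem{DR} P.~Deligne and K.~Ribet, \emph{Values of abelian $L$-functions at negative integers over totally real fields}, Invent. Math. 59 (1980), 227--286.
\bibitem{Disegni} D.~Disegni, \emph{$p$-adic $L$-functions via local-global interpolation: the case of $\GL_2\times\mathrm{GU}(1)$}, arXiv:2102.02591.
\bibitem{Hida} H.~Hida, \emph{On $p$-adic $L$-functions of $GL(2)\times GL(2)$ over totally real fields}, Ann. Inst. Fourier 41 (1991), 311--391.
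\bibitem{Jacquet} H.~Jacquet, \emph{Automorphic Forms on $GL(2)$, Part II}, Lecture Notes in Math. 278, Springer, 1972.
\bibitem{JL} H.~Jacquet and R.~P. Langlands, \emph{Automorphic Forms on $GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.
\bibitem{Kato} K.~Kato, \emph{$K_1$ of some non-commutative completed group rings}, $K$-Theory 34 (2005), 99--140.
\bibitem{MTT} B.~Mazur, J.~Tate and J.~Teitelbaum, \emph{On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer}, Invent. Math. 84 (1986), 1--48.
\bibitem{Pan} A.~A. Panchishkin, \emph{Non-Archimedean $L$-Functions of Siegel and Hilbert Modular Forms}, Lecture Notes in Math. 1471, Springer, 1991.
\bibitem{Rapoport} M.~Rapoport, \emph{Compactifications de l'espace de modules de Hilbert--Blumenthal}, Compositio Math. 36 (1978), 255--335.
\bibitem{Serre} J.-P. Serre, \emph{Formes modulaires et fonctions z\^eta $p$-adiques}, in Lecture Notes in Math. 350, Springer, 1973, 191--268.
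\bibitem{Shimura} G.~Shimura, \emph{The special values of the zeta functions associated with Hilbert modular forms}, Duke Math. J. 45 (1978), 637--679.
\bibitem{Ward} T.~Ward, \emph{Congruences for convolutions of Hilbert modular forms}, arXiv:1201.4341.
\end{thebibliography}
\end{document}
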